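\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Dom}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\scrP}{\mathscr P}
\newcommand{\scrD}{\mathscr D}
\newcommand{\Ha}{\mathscr H}
\newcommand{\kerb}{\mathscr K}
\newcommand{\BB}{\mathscr B}
\newcommand{\Hol}{\mathfrak H}
\newcommand{\Mero}{\mathfrak M}
\newcommand{\sg}{\mathfrak s}
\DeclareMathOperator{\sing}{sing}

\begin{document}

\title{A short construction of the kernel bundle of a holomorphic Fredholm family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\scrP_y(\sigma)$ be a Fredholm family, smooth in $(y,\sigma)$ and holomorphic in $\sigma\in\Sigma\subset\C$. By a theorem of Krainer and Mendoza, the singular parts of the meromorphic functions $u$ for which $\scrP_yu$ is holomorphic form a smooth vector bundle over the parameter manifold. We give a short proof, based on the orthogonality of negative and nonnegative powers on a circle. It needs no finite-dimensional reduction, no Keldysh chains and no adjoint family. For unbounded $\Sigma$ the original proof tacitly assumes that singular points do not escape to infinity; we show that the conclusion holds exactly when this is so.
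\end{abstract}

\maketitle

\section{Introduction}

Boundary conditions for an elliptic operator constrain the leading terms in the expansions of solutions at the boundary. For edge operators (Mazzeo \cite{Maz}) the exponents in these expansions come from the points $\sigma$ where a holomorphic Fredholm family $\scrP_y(\sigma)$, parametrized by the points $y$ of the edge, fails to be invertible. These points move with $y$ and may collide, producing branching asymptotics (Costabel and Dauge \cite{CD}, Schmutzler \cite{Schm}, Schulze and Volpato \cite{SV}). Krainer and Mendoza \cite[Theorem 3.2]{KM} showed that the spaces $\kerb_y$ of singular parts of meromorphic functions $u$ with $\scrP_yu$ holomorphic nevertheless form a smooth vector bundle, whose smooth sections are those that are smooth in $(y,\sigma)$ off the singular set. The purpose of this note is to give a short proof of their theorem.

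The scalar family $\scrP_y(\sigma)=\sigma^2-y$, $y\in\R$, displays both the difficulty and the method. For $y\ne0$ the space $\kerb_y$ has the basis $(\sigma\pm\sqrt y)^{-1}$, which degenerates as $y\to0$. Start instead with the basis $\sigma^{-2}$, $\sigma^{-1}$ of $\kerb_0$ and multiply by $\scrP_y^{-1}\scrP_0$. The result,
\begin{equation*}
\frac{1}{\sigma^2-y},\qquad \frac{\sigma}{\sigma^2-y},
\end{equation*}
is a basis of $\kerb_y$ for every $y$. In general one maps $\kerb_z$ to $\kerb_y$ by applying $\scrP_y^{-1}\scrP_z$ and taking singular parts, one disc at a time. When $y$ and $z$ are close, the Pythagorean theorem on the boundary of the disc shows that this map is injective. Exchanging $y$ and $z$ shows that it is bijective, and this gives local frames. The coefficients of a section in such a frame are then found by inverting a Gram matrix.

The proof in \cite{KM}, the only earlier one we know of the whole theorem, reduces $\scrP$ to matrix families by Schur complements, chooses bases adapted to the partial multiplicities using results of Gil and Mendoza \cite{GM}, and counts zeros of determinants. It then repeats the construction for the adjoint family, and obtains smooth transition functions from the nondegeneracy of a pairing between the two kernel bundles \cite[Theorem 5.3]{KM}. All of these steps are dispensed with here, as are the hypotheses on the adjoint. Apart from elementary complex and functional analysis we use only the analytic Fredholm theorem at a fixed $y$.

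Several ingredients have precedents. The formula for the frames is due to Krainer and Mendoza: it appears for the reduced families in \cite[Section 4]{KM}, and in their survey \cite[Section 6]{KM2} it is worked out in an example and stated to apply in general. Local bases had been constructed earlier by Costabel and Dauge and by Schmutzler. The constancy of $\dim\kerb_y$ is a form of the operator Rouch\'e theorem of Gohberg and Sigal \cite{GS}; for treatments of multiplicity by means of spaces of vector-valued functions see Kaashoek, van der Mee and Rodman \cite{KMR} and Arason and Magnus \cite{AM}. Our estimate is the familiar one showing that a Toeplitz operator is injective if its symbol is at distance less than $1$ from the identity. None of these results is invoked below. What we add is the observation that this estimate, applied in both directions to the unreduced family, and a Gram matrix suffice for the entire theorem.

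One point in the statement needs correction. When $\sigma$ ranges over an unbounded set, the hypotheses written in \cite{KM} allow singular points to escape to infinity, and then the conclusion is false. The proof given there tacitly excludes this. We make the condition explicit and prove that it is necessary as well as sufficient. Thus the assertion of \cite[Theorem 3.2]{KM} is obtained in every case in which it is true.

\medskip
Section~\ref{sec-SetUp} lists the hypotheses, and Section~\ref{sec-Kernel} defines the fibers and states the theorem. The frames are constructed in Section~\ref{sec-Frames}, where Lemma~\ref{Comparison} is the main step, and the proof is finished in Section~\ref{sec-Transition}. Section~\ref{sec-Examples} illustrates the condition at infinity.

\section{Set up}\label{sec-SetUp}

We keep the notation of \cite{KM}. Thus $\Y$ is a connected manifold, $\Sigma\subset\C$ is open and connected, and $\scrD$, $\Ha_2$ are smooth Hilbert space bundles over $\Y$ with model fibers $\Dom$, $H_2$. We are given Fredholm operators
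\begin{equation*}
\scrP_y(\sigma):\scrD_y\to\Ha_{2,y},\qquad (y,\sigma)\in\Y\times\Sigma.
\end{equation*}
In local trivializations these are bounded operators $\cP_y(\sigma):\Dom\to H_2$, smooth in $(y,\sigma)$ and holomorphic in $\sigma$. Each $\scrP_y$ is assumed to be invertible at some point of $\Sigma$, so the index is $0$ everywhere. In \cite{KM}, $\scrD$ is moreover embedded in a third bundle $\Ha_1$, whose trivializations restrict to those of $\scrD$. We have no need of $\Ha_1$: the norm and inner product of $\Dom$ will always be its own.

Set
\begin{align*}
\sing_b(\scrP_y)&=\{\sigma\in\Sigma:\scrP_y(\sigma)\text{ is not invertible}\},\\
\sing_e(\scrP)&=\{(y,\sigma):\sigma\in\sing_b(\scrP_y)\}.
\end{align*}
The standing hypothesis, which is (2.3) of \cite{KM}, is that
\begin{equation}\label{Finite}
\text{every $\sing_b(\scrP_y)$ is finite, and $\sing_e(\scrP)$ is closed in $\Y\times\C$.}
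\end{equation}
The condition at infinity mentioned in the introduction is that
\begin{equation}\label{Bounded}
\text{every point of $\Y$ has a neighborhood $U$ with $\textstyle\bigcup_{y\in U}\sing_b(\scrP_y)$ bounded.}
\end{equation}
It is automatic if $\Sigma$ is bounded. It enters \cite{KM} in condition (4) of Section~4, where all of $\sing_b(\scrP_y)$, for $y$ near $y_0$, is taken to lie in small discs about the points of $\sing_b(\scrP_{y_0})$.

We use the analytic Fredholm theorem in the following form (see \cite[Corollary XI.8.4]{GGK}). \emph{If a holomorphic family of Fredholm operators between two Banach spaces, defined on a connected open subset of $\C$, is invertible at one point, then its inverse is meromorphic on that set, and the coefficients of the singular part at each pole have finite rank.}

\section{The kernel bundle}\label{sec-Kernel}

For a Hilbert space $K$, let $\Mero(\Sigma,K)$ and $\Hol(\Sigma,K)$ denote the meromorphic and the holomorphic $K$-valued functions on $\Sigma$. If $u\in\Mero(\Sigma,K)$ has finitely many poles and $V\subset\Sigma$ is open, let $\sg_Vu$ be the sum of the singular parts of $u$ at its poles in $V$. This is a rational function on $\C$ vanishing at infinity, and $u-\sg_Vu$ is holomorphic in $V$.

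If $u\in\Mero(\Sigma,\scrD_y)$ and $h=\scrP_yu$ is holomorphic, then the poles of $u=\scrP_y^{-1}h$ lie in the finite set $\sing_b(\scrP_y)$. We may therefore define
\begin{equation*}
\kerb_y=\{\sg_\Sigma u: u\in\Mero(\Sigma,\scrD_y),\ \scrP_yu\in\Hol(\Sigma,\Ha_{2,y})\},
\qquad \kerb=\bigsqcup_{y\in\Y}\kerb_y.
\end{equation*}
A section $\phi$ of $\kerb$ over an open set $U\subset\Y$ is a function $\phi(y,\sigma)\in\scrD_y$, holomorphic in $\sigma\in\C\setminus\sing_b(\scrP_y)$. Let $\BB^\infty(U;\kerb)$ consist of the sections which, in local trivializations of $\scrD$, are smooth on $(U\times\C)\setminus\sing_e(\scrP)$. This condition is local in $y$, and is independent of the trivializations because $\scrD$ is a smooth bundle.

\begin{theorem}\label{Main}
Assume \eqref{Finite}. If \eqref{Bounded} holds, in particular if $\Sigma$ is bounded, then $\kerb\to\Y$ is a smooth vector bundle of finite rank in such a way that its smooth sections are exactly the elements of $\BB^\infty(\Y;\kerb)$. Conversely, if $\dim\kerb_y$ is independent of $y$, then \eqref{Bounded} holds.
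\end{theorem}

The proof is in the next two sections. We first record some elementary facts about a single fiber. Write $\kerb_y(V)$ for the space of those elements of $\kerb_y$ whose poles all lie in $V$.

\begin{lemma}\label{Fiber}
Let $y\in\Y$.
\begin{enumerate}
\item[(a)] If $u\in\Mero(\Sigma,\scrD_y)$, $\scrP_yu$ is holomorphic and $V\subset\Sigma$ is open, then $\scrP_y\sg_Vu$ is holomorphic in $\Sigma$ and $\sg_Vu\in\kerb_y(V)$. In particular, $\scrP_y\phi$ is holomorphic in $\Sigma$ for all $\phi\in\kerb_y$.
\item[(b)] $\kerb_y$ is finite-dimensional.
\item[(c)] If $V_1,\dots,V_S\subset\Sigma$ are open and disjoint, the sum of the $\kerb_y(V_s)$ is direct. It equals $\kerb_y$ if and only if the $V_s$ cover $\sing_b(\scrP_y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the identity $\scrP_y\sg_Vu=\scrP_yu-\scrP_y(u-\sg_Vu)$, the left side has no poles outside $V$ and the right side has none in $V$. So both are holomorphic, and $\sg_Vu=\sg_\Sigma\sg_Vu\in\kerb_y(V)$.

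(b) Each $\phi\in\kerb_y$ is the sum of its singular parts, and by (a) it equals $\scrP_y^{-1}h$ with $h$ holomorphic. At each of the finitely many poles of $\scrP_y^{-1}$, the singular part of $\phi$ therefore has order at most that of $\scrP_y^{-1}$. Its coefficients lie in the sum of the ranges of the singular coefficients of $\scrP_y^{-1}$, a finite-dimensional space.

(c) The sum is direct because the summands have their poles in disjoint sets. If the $V_s$ cover $\sing_b(\scrP_y)$, then $\phi=\sum_s\sg_{V_s}\phi$ for $\phi\in\kerb_y$, and (a) applies. If they miss a point $\sigma_1\in\sing_b(\scrP_y)$, pick $v\ne0$ with $\scrP_y(\sigma_1)v=0$, which is possible since the index is $0$. Then $(\sigma-\sigma_1)^{-1}v$ is in $\kerb_y$ but not in the sum.
\end{proof}

\section{Frames}\label{sec-Frames}

Let $y_0\in\Y$ and trivialize $\scrD$ and $\Ha_2$ near $y_0$. All parameters $y$, $z$ below lie in the domain of these trivializations, so the elements of $\kerb_y$ and $\kerb_z$ are $\Dom$-valued functions.

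\begin{lemma}\label{Comparison}
Let $\Delta$ be an open disc with closure in $\Sigma$. Suppose that $\cP_y$ is invertible on $\partial\Delta$ and that
\begin{equation*}
q=\max_{\sigma\in\partial\Delta}\|I-\cP_y(\sigma)^{-1}\cP_z(\sigma)\|_{\Dom\to\Dom}<1.
\end{equation*}
Then $\phi\mapsto\sg_\Delta(\cP_y^{-1}\cP_z\phi)$ is an injective linear map $\kerb_z(\Delta)\to\kerb_y(\Delta)$.
\end{lemma}

\begin{proof}
Let $\phi\in\kerb_z(\Delta)$ and $u=\cP_y^{-1}\cP_z\phi$. Since $\cP_yu=\cP_z\phi$ is holomorphic, $u$ has no poles on $\partial\Delta$, and $\sg_\Delta u\in\kerb_y(\Delta)$ by Lemma~\ref{Fiber}(a).

Suppose $\sg_\Delta u=0$, and let $c$ be the center of $\Delta$. Then $u$ is holomorphic near $\overline\Delta$, so on $\partial\Delta$ it is a uniformly convergent series in nonnegative powers of $\sigma-c$. The function $\phi$ has all its poles in $\Delta$ and vanishes at infinity, so on $\partial\Delta$ it is such a series in negative powers. Hence $\phi$ and $u$ are orthogonal in $L^2(\partial\Delta;\Dom)$, and in the norm of that space
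\begin{equation*}
\|\phi\|\le\|\phi-u\|=\|(I-\cP_y^{-1}\cP_z)\phi\|\le q\|\phi\|.
\end{equation*}
So the rational function $\phi$ vanishes on $\partial\Delta$, hence identically.
\end{proof}

Choose open discs $\Delta_1,\dots,\Delta_S$, with disjoint closures contained in $\Sigma$, whose union $\Omega$ contains $\sing_b(\scrP_{y_0})$. Since $\cP_{y_0}$ is invertible on the compact set $\partial\Omega$, by continuity $y_0$ has an open neighborhood $U$ such that the hypotheses of Lemma~\ref{Comparison} hold for all $y,z\in U$ and each $\Delta_s$. The lemma gives injections in both directions between the finite-dimensional spaces $\kerb_{y_0}(\Delta_s)$ and $\kerb_y(\Delta_s)$. Therefore
\begin{equation}\label{Iso}
\kerb_{y_0}(\Delta_s)\ni e\mapsto\sg_{\Delta_s}(\cP_y^{-1}\cP_{y_0}e)\in\kerb_y(\Delta_s)
\quad\text{is bijective for all }y\in U.
\end{equation}

Now assume \eqref{Bounded}, and let $L\subset\C$ be a compact set containing $\sing_b(\scrP_y)$ for all $y$ near $y_0$. The compact set $\{y_0\}\times(L\setminus\Omega)$ misses the closed set $\sing_e(\scrP)$, so after shrinking $U$ we have
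\begin{equation}\label{Trapped}
\sing_b(\scrP_y)\subset\Omega\quad\text{for all }y\in U.
\end{equation}
Pick a basis of each $\kerb_{y_0}(\Delta_s)$ and list the images of all these vectors under the maps \eqref{Iso} as $\phi_1(y),\dots,\phi_N(y)$. By Lemma~\ref{Fiber}(c) they form a basis of $\kerb_y$ for each $y\in U$.

\begin{lemma}\label{SmoothFrame}
The sections $\phi_j$ belong to $\BB^\infty(U;\kerb)$.
\end{lemma}

\begin{proof}
We have $\phi_j=\sg_{\Delta_s}u$ for some $s$, where $u(y,\sigma)=\cP_y(\sigma)^{-1}h(\sigma)$ and $h$ is holomorphic in $\Sigma$. The function $u$ is smooth on $(U\times\Sigma)\setminus\sing_e(\scrP)$. Let $\Delta$ be either $\Delta_s$ or a slightly larger concentric disc whose closure lies in $\Sigma$ and misses the other discs. By \eqref{Trapped} the poles of $u(y,\cdot)$ in $\overline\Delta$ all lie in $\Delta_s$, so the residue theorem gives
\begin{equation*}
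\frac1{2\pi i}\oint_{\partial\Delta}\frac{u(y,\zeta)}{\sigma-\zeta}\,d\zeta=
\begin{cases}
\phi_j(y,\sigma),&\sigma\in\C\setminus\overline\Delta,\\
\phi_j(y,\sigma)-u(y,\sigma),&\sigma\in\Delta\setminus\sing_b(\scrP_y).
\end{cases}
\end{equation*}
The integral is smooth on $U\times(\C\setminus\partial\Delta)$. Thus $\phi_j$ is smooth near every $(y,\sigma)\notin\sing_e(\scrP)$ with $\sigma\notin\partial\Delta$. This suffices, since the two choices of $\partial\Delta$ are disjoint.
\end{proof}

\section{Smoothness of transition functions}\label{sec-Transition}

\begin{lemma}\label{Coefficients}
Assume \eqref{Bounded} and let $U$, $\phi_1,\dots,\phi_N$ be as above. A section $\phi=\sum_jf_j\phi_j$ over an open set $W\subset U$ belongs to $\BB^\infty(W;\kerb)$ if and only if the functions $f_j:W\to\C$ are smooth.
\end{lemma}

\begin{proof}
If the $f_j$ are smooth, apply Lemma~\ref{SmoothFrame}. For the converse, note that by \eqref{Trapped}
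\begin{equation*}
\langle\psi,\chi\rangle=\int_{\partial\Omega}\big(\psi(\sigma),\chi(\sigma)\big)_{\Dom}\,|d\sigma|
\end{equation*}
is defined on $\kerb_y$ for each $y\in U$. It is an inner product, because a rational function vanishing on a circle is zero. The $f_j$ solve the linear system
\begin{equation*}
\sum_jf_j(y)\,\langle\phi_j(y),\phi_k(y)\rangle=\langle\phi(y),\phi_k(y)\rangle,\qquad k=1,\dots,N,
\end{equation*}
whose matrix is the Gram matrix of a basis and so is invertible. If $\phi\in\BB^\infty(W;\kerb)$, then $\phi$ and the $\phi_j$ are smooth on $W\times\partial\Omega$. The matrix and the right side are then smooth in $y$, and hence so are the $f_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Assume \eqref{Bounded}. Each point of $\Y$ has a neighborhood $U$ with a frame as in Section~\ref{sec-Frames}, which identifies $\kerb|_U$ with $U\times\C^N$. Where two such neighborhoods overlap, the members of either frame have smooth coefficients with respect to the other, by Lemmas~\ref{SmoothFrame} and~\ref{Coefficients}. These identifications therefore form a smooth vector bundle atlas, and $N$ is constant since $\Y$ is connected. By Lemma~\ref{Coefficients} the space of smooth sections is $\BB^\infty(\Y;\kerb)$.

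Conversely, suppose $\dim\kerb_y$ is constant, and let $y_0\in\Y$. Statement \eqref{Iso} was proved without \eqref{Bounded}. For $y$ near $y_0$ it gives
\begin{equation*}
\sum_s\dim\kerb_y(\Delta_s)=\sum_s\dim\kerb_{y_0}(\Delta_s)=\dim\kerb_{y_0}=\dim\kerb_y.
\end{equation*}
By Lemma~\ref{Fiber}(c), $\sing_b(\scrP_y)$ lies in the bounded set $\Omega$ for these $y$. This is \eqref{Bounded}.
\end{proof}

\section{Examples}\label{sec-Examples}

Condition \eqref{Bounded} does not follow from the other hypotheses. Let $\Y=\R$ and $\Sigma=\{\sigma:|\operatorname{Im}\sigma|<1\}$, let all bundles be trivial with fiber $\C$, and put
\begin{equation*}
\scrP_y(\sigma)=1-y\sigma.
\end{equation*}
Then $\sing_e(\scrP)=\{(y,1/y):y\ne0\}$ is closed in $\R\times\C$, and the singular points stay at distance $1$ from $\C\setminus\Sigma$. Every assumption written in \cite[Section 2]{KM} is satisfied. However $\kerb_0=0$, while $\kerb_y$ is spanned by $(\sigma-1/y)^{-1}$ for $y\ne0$.

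The two applications made in \cite{KM} are not affected. In both, $\Sigma$ is a horizontal strip. The indicial family of an elliptic wedge operator is invertible in such a strip when $|\operatorname{Re}\sigma|$ is large, uniformly for $y$ in compact sets (see \cite[Section 6]{KM2}). In the model problem of \cite[Section 7]{KM} the singular points have the form $\pm i\sqrt{\mu+k^2}$, with $k$ a positive integer and $\mu$ in a bounded real interval, so their real parts are bounded. In both cases \eqref{Bounded} holds and Theorem~\ref{Main} supplies the kernel bundle used there.

\end{document}
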